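\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\pch}{\pi_{\mathrm{ch}}}
\newcommand{\pvp}{\pi_{\mathrm{vp}}}
\newcommand{\pvs}{\pi_{\mathrm{vs}}}
\newcommand{\dvp}{\delta_{\mathrm{vp}}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\bb}{\mathbf b}

\title{Uniform Tur\'an Densities Beyond Zero:\\ Rational Values and the Absence of Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

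\begin{document}
\maketitle

\begin{abstract}
Reiher, R\"odl and Schacht introduced two variants of the uniform Tur\'an density of Erd\H os and S\'os, the \emph{cherry Tur\'an density} $\pch$ and the \emph{vertex-pair Tur\'an density} $\pvp$. Lin, Ma and Zhou recently proved that zero is not a jump for either of them.

We settle the jump problem for the cherry density on the whole unit interval. Every rational number in $[0,1)$ equals $\pch(F)$ for a single $3$-uniform hypergraph $F$, so this density has no jumps at all. We also show that every rational number in $[1/2,1)$ equals $\pvp(F)$ for a single $F$. In both results the value is attained by a finite palette. The main difficulty is to forbid one hypergraph rather than a family, and we overcome it with product theorems of Hedetniemi type for dense palettes and dense digraphs.
\end{abstract}

\section{Introduction}

The Tur\'an density of a $k$-uniform hypergraph (or \emph{$k$-graph}) $F$ is the largest limiting edge density of $k$-graphs without a copy of $F$. One of the oldest questions about this parameter and its variants is which values it takes. Call $\alpha\in[0,1)$ a \emph{jump} for such a parameter if, for some $c>0$, it takes no value in $(\alpha,\alpha+c)$. For graphs the values are the numbers $1-1/t$, by the Erd\H os--Stone--Simonovits theorem~\cite{ES66,ES46}, so every $\alpha$ is a jump. For $k\ge3$, Frankl and R\"odl~\cite{FR} showed that non-jumps exist when families of $k$-graphs may be forbidden. Such questions are usually much harder for a single forbidden hypergraph, which is the setting of this paper.

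\subsection{Uniform Tur\'an densities: background and known values}

Erd\H os and S\'os~\cite{ErSo} proposed to restrict Tur\'an problems to hosts whose edges are evenly spread. A $3$-graph $H=(V,E)$ is \emph{$(d,\mu)$-dense} with respect to a class of test sets $K\subseteq V^3$ if each test set contains at least $d|K|-\mu|V|^3$ triples $(x,y,z)$ with $\{x,y,z\}\in E$. The associated density of $F$ is the supremum of those $d$ for which, for every $\mu>0$, there are arbitrarily large $F$-free $(d,\mu)$-dense $3$-graphs. Three classes of test sets are standard:
\begin{itemize}[itemsep=0pt]
\item the sets $X\times Y\times Z$ with $X,Y,Z\subseteq V$ give the \emph{vertex-set Tur\'an density} $\pvs(F)$;
\item the sets $X\times P$ with $X\subseteq V$ and $P\subseteq V^2$ give the \emph{vertex-pair Tur\'an density} $\pvp(F)$;
\item the sets $\{(x,y,z):(x,y)\in P,\ (y,z)\in P'\}$ with $P,P'\subseteq V^2$ give the \emph{cherry Tur\'an density} $\pch(F)$.
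\end{itemize}
The last two are due to Reiher, R\"odl and Schacht~\cite{RRStetra,RRScherry}; see the surveys~\cite{Reiher,Schacht}.

Zero is a jump for $\pvs$~\cite{RRSzero}. For forbidden families, King, Piga, Sales and Sch\"ulke~\cite{KPSS} realized every palette Lagrangian as a vertex-set density, and Li, Liu and Pikhurko~\cite{LLP} realized a whole interval using infinite families.

Less is known about the other two densities. The cliques on $4$, $5$, $6$ and $11$ vertices have cherry densities $0$, $1/3$, $1/2$ and $2/3$~\cite{BPRRS,RRScherry}, and the tetrahedron has vertex-pair density $1/2$~\cite{RRStetra}. Schacht~\cite[Problem~4.3]{Schacht} asked for a proof that the values of $\pvp$ are well-ordered, which would make every number a jump. The work closest to ours is the following negative answer.

\begin{theorem}[Lin, Ma and Zhou~\cite{LMZ}]\label{thm:LMZ}
For each $\varepsilon>0$, some $3$-graph $F$ satisfies $0<\pch(F)\le\pvp(F)\le\varepsilon$.
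\end{theorem}

This theorem concerns the point zero only, and its proof does not determine the densities that it produces. It leaves open whether the gaps between $1/3$, $1/2$ and $2/3$ are real, and whether any positive number is a jump.

\subsection{Our results}

Our first result answers these questions for the cherry density.

\begin{theorem}\label{thm:ch}
For every rational $\alpha\in[0,1)$ there is a $3$-graph $F$ with $\pch(F)=\alpha$.
\end{theorem}

Our second result does the same for the vertex-pair density in the upper half of the interval.

\begin{theorem}\label{thm:vp}
For every rational $\alpha\in[1/2,1)$ there is a $3$-graph $F$ with $\pvp(F)=\alpha$.
\end{theorem}

\begin{corollary}
No number in $[0,1)$ is a jump for $\pch$, and no number in $[1/2,1)$ is a jump for $\pvp$.
\end{corollary}

Thus well-ordering fails in every subinterval of these ranges. In both theorems the lower bound comes from one finite palette. The normalized minimum degrees of a finite palette are rational, so in the stated ranges we obtain every value that such a construction could have.

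There is a parallel problem for the codegree Tur\'an density. Mubayi and Zhao~\cite{MZ} proved that its values on families are dense. Gao, Pikhurko, Rong and Sun~\cite{GPRS} realized every rational in $[0,1)$ by a finite family and conjectured that one hypergraph suffices; see also~\cite{TZ}. Theorem~\ref{thm:ch} is the cherry counterpart of that conjectured statement.

\subsection{Proof overview and organization}

\paragraph{The reduction to products.}
We look for two finite palettes $G$ and $Q$. The palette $Q$ has density $\alpha$, and $G$ maps homomorphically to every denser palette but not to $Q$. The separation theorem of Kr\'al', Ku\v cer\'ak, Lamaison and Tardos~\cite{KKLT} then supplies $F$. As in~\cite{LMZ}, we take $G$ to be a product with one factor for each type of dense palette. In~\cite{LMZ} the product is chosen first and $Q$ is then made very sparse. Here $Q$ must have density exactly $\alpha$.

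No factor maps to $Q$, but the product might. This is the phenomenon behind the failure of Hedetniemi's conjecture~\cite{Shitov}. For example, let $\Gamma_{n,s}$ be the digraph on $\Z_n$ with steps $1,\dots,s$, which has density $s/n$. Then $(a,b)\mapsto5b-2a$ is a homomorphism $\Gamma_{5,2}\times\Gamma_{2,1}\to\Gamma_{10,3}$, although both factors are denser than the target. We must design $Q$ so that the factors cannot cooperate in this way.

\paragraph{The cherry density.}
We put $\Gamma_{n,s}$ on the triples of the form $(x,x,y)$. The other triples are used to force one bit of any homomorphism $G\to Q$ to follow a single factor. For $\alpha<1/3$ they implement arbitrary Boolean functions of this bit. For $1/3\le\alpha<1/2$ they implement only a comparison, and we add a structural lemma on two-colored digraphs. A join operation then reaches all $\alpha\ge1/2$.

\paragraph{The vertex-pair density.}
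Here we work with digraphs, and the target is $\Gamma_{n,s}$ joined to an independent set. Our arguments about squares and winding around the circle, in both parts of the paper, are inspired by work on multiplicative graphs~\cite{EZS,Tardif,Wrochna}.

\paragraph{Organization.}
Section~\ref{sec:pre} lists the results that we quote. Section~\ref{sec:main} deduces the theorems from three key lemmas, which are proved in Sections~\ref{sec:rich}, \ref{sec:ch} and~\ref{sec:vp}. Section~\ref{sec:tools} provides tools for the last two of them, and Section~\ref{sec:end} contains further remarks.

\section{Preliminaries}\label{sec:pre}

We write $[m]=\{1,\dots,m\}$, and $ij$ for the unordered pair $\{i,j\}$.

\subsection{Reduced $3$-graphs}

A \emph{reduced $3$-graph} has a finite index set $I\subseteq\mathbb N$ and disjoint nonempty finite vertex classes $\Pc^{ij}$, one for each pair of indices. Each of its edges has one vertex in each of $\Pc^{ij},\Pc^{ik},\Pc^{jk}$, for some $i<j<k$. It is \emph{$d$-dense} if, for all $i<j<k$, any two vertices from two different ones of these classes form an edge with at least a $d$-fraction of the third class.

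It \emph{contains} $F$ if there is a map $\iota:V(F)\to I$ with the following property. For each pair $uv$ lying in an edge of $F$ we have $\iota(u)\ne\iota(v)$ and can choose $\psi(uv)\in\Pc^{\iota(u)\iota(v)}$, in such a way that $\{\psi(uv),\psi(uw),\psi(vw)\}$ is an edge whenever $uvw\in E(F)$. Otherwise it is \emph{$F$-free}.

\begin{theorem}[Reiher {\cite[Theorem~3.3]{Reiher}}]\label{thm:reiher}
The number $\pch(F)$ is the supremum of those $d$ for which there are $F$-free $d$-dense reduced $3$-graphs with arbitrarily many indices.
\end{theorem}

\subsection{Palettes and digraphs}

For $r\in\{2,3\}$, an \emph{$r$-structure} $P$ consists of a nonempty, possibly infinite, set $C$ of \emph{colors} and a set of \emph{admissible} tuples in $C^r$. A $3$-structure is a \emph{palette}, and a $2$-structure is a digraph, with loops allowed. A \emph{homomorphism} is a map of colors that preserves admissible tuples, and $P\preceq Q$ means that one exists from $P$ to $Q$. In a product of structures, a tuple is admissible if it is so in each coordinate. Reversing all admissible tuples of $P$ gives $\rev(P)$.

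A \emph{demand} is an $r$-tuple of colors in which one entry has been replaced by $*$. A color \emph{meets} the demand if substituting it for $*$ gives an admissible tuple. For finite $P$, let $\delta(P)$ be the largest number such that each demand is met by at least $\delta(P)|C|$ colors. For a finite palette, let $\dvp(P)$ be the largest number such that each color occurs in each position of at least $\dvp(P)|C|^2$ admissible triples.

A $3$-graph $F$ \emph{admits} a palette $P$ if there are an order on $V(F)$ and a coloring $\varphi$ of the pairs of vertices such that $(\varphi(uv),\varphi(uw),\varphi(vw))$ is admissible for each edge $u<v<w$. If $F$ admits $P$ and $P\preceq Q$, then $F$ admits $Q$.

\begin{lemma}[{\cite[Lemma~2.5]{LMZ}}]\label{lem:lower}
If $F$ does not admit the finite palette $Q$, then $\pch(F)\ge\delta(Q)$.
\end{lemma}

\begin{theorem}[Lamaison {\cite[Theorem~5.1]{Lam}}]\label{thm:lam}
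The number $\pvp(F)$ is the supremum of $\dvp(Q)$ over all finite palettes $Q$ that $F$ does not admit.
\end{theorem}

\begin{theorem}[{\cite[Theorem~13]{KKLT}}; see also~\cite{KPSS}]\label{thm:sep}
If $G$ and $Q$ are finite palettes with $G\not\preceq Q$ and $G\not\preceq\rev(Q)$, then some $3$-graph admits $G$ but not $Q$.
\end{theorem}

\subsection{Rich structures and certificates}

The following notion of density makes sense for infinite structures. It is a form of Kelley's intersection number~\cite{Kelley}.

\begin{definition}
A structure is \emph{$\alpha$-rich} if, for every list of $m\ge1$ demands (repetitions allowed), some color meets more than $\alpha m$ of them.
\end{definition}

By averaging, a finite structure with $\delta(P)>\alpha$ is $\alpha$-rich.

\begin{definition}
An \emph{$\alpha$-certificate of arity $r$} is a pair $(G,Q)$ of finite $r$-structures such that
\begin{enumerate}[label=(C\arabic*),itemsep=0pt]
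\item $G\preceq P$ for every $\alpha$-rich $r$-structure $P$;
\item $G\not\preceq Q$;
\item $\delta(Q)\ge\alpha$.
\end{enumerate}
\end{definition}

There is a $0$-certificate of either arity. Let $G$ consist of one admissible tuple of distinct colors, and let $Q$ have one color and no admissible tuple.

\section{Proofs of the main theorems}\label{sec:main}

The first key lemma turns richness into an upper bound.

\begin{lemma}\label{key:rich}
Let $\alpha\in[0,1)$. If $F$ admits every $\alpha$-rich palette, then $\pch(F)\le\alpha$.
\end{lemma}

The other two provide certificates in an initial range.

\begin{lemma}\label{key:ch}
Every rational $\alpha\in(0,1/2)$ has an $\alpha$-certificate of arity $3$.
\end{lemma}

\begin{lemma}\label{key:vp}
Every rational $\alpha\in(1/2,2/3)$ has an $\alpha$-certificate of arity $2$.
\end{lemma}

We extend these ranges using the map $\alpha\mapsto\alpha^+:=1/(2-\alpha)$. The same map relates consecutive clique bounds in~\cite{RRScherry}, and transfer functions for degree densities are studied in~\cite{ADLY}.

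\begin{lemma}\label{lem:join}
Let $\alpha\in[0,1)$ be rational.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item In an $\alpha^+$-rich structure, the colors meeting any given demand induce an $\alpha$-rich structure.
\item If there is an $\alpha$-certificate, then there is an $\alpha^+$-certificate of the same arity.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=s/n$, so that $\alpha^+=n/(2n-s)$.

(i) Let $\xi$ be the given demand. Take $m$ demands whose entries meet $\xi$, repeat each of them $n$ times, and add $(n-s)m$ copies of $\xi$. Some color meets more than $nm$ of these $(2n-s)m$ demands. It must meet $\xi$, and it meets more than $sm/n$ of the original $m$ demands.

(ii) Let $(G,Q)$ be an $\alpha$-certificate. After replacing each color of $Q$ by the same number of clones, we may assume that $Q$ has $n$ colors, where $s=\alpha n$ is an integer. Form $Q^+$ by adding a set $Y$ of $n-s$ new colors, together with all tuples that contain both an old and a new color. Each demand of $Q^+$ is met by at least $n$ colors, so $\delta(Q^+)\ge\alpha^+$.

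Form $G^+$ from $G$ by adding, for each color $v$ of $G$, a disjoint copy $G_v$ of $G$ and the tuples $(v,\dots,v,w)$ with $w\in G_v$. A homomorphism $G^+\to Q^+$ would send some color $v$ of $G$ into $Y$, since $G\not\preceq Q$. It would then send $G_v$ into $Q$, which is impossible.

Finally, let $P$ be $\alpha^+$-rich. As $\alpha^+\ge\alpha$, there is a homomorphism $g:G\to P$. By (i), each $G_v$ maps into the colors meeting $(g(v),\dots,g(v),*)$. Hence $G^+\preceq P$.
\end{proof}

We have $1/(1-\alpha^+)=1/(1-\alpha)+1$. So the $0$-certificates and Lemmas~\ref{key:ch}--\ref{lem:join} give certificates of arity $3$ for all rationals in $[0,1)$, and of arity $2$ for all rationals in $[1/2,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:ch}]
Take an $\alpha$-certificate $(G,Q)$ of arity $3$, and let $G'$ be the disjoint union of $G$ and $\rev(G)$. Then $G'$ maps to neither $Q$ nor $\rev(Q)$. Richness is invariant under reversal, so $G'$ maps to every $\alpha$-rich palette. By Theorem~\ref{thm:sep}, some $F$ admits $G'$ but not $Q$. Lemma~\ref{key:rich} gives $\pch(F)\le\alpha$, and Lemma~\ref{lem:lower} gives $\pch(F)\ge\alpha$.
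\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vp}]
Take an $\alpha$-certificate $(G,Q)$ of arity $2$. Let $\widehat Q$ be the palette on the vertices of $Q$ in which $(x,y,z)$ is admissible exactly when $(x,y)$ is an arc. Then $\dvp(\widehat Q)\ge\alpha$. Let $\widehat G$ have the vertices of $G$ as colors, and for each arc $e=(x,y)$ a new color $z_e$ and the admissible triple $(x,y,z_e)$. By (C2), $\widehat G\not\preceq\widehat Q$.

Let $P$ be a finite palette with $\dvp(P)>\alpha$. The pairs $(x,y)$ that extend to an admissible triple $(x,y,z)$ form a digraph $D$ with $\delta(D)>\alpha$. Thus $G\preceq D$, and so $\widehat G\preceq P$. Applying this to $\rev(P)$ gives $\rev(\widehat G)\preceq P$ as well. By Theorem~\ref{thm:sep}, some $F$ admits the disjoint union of $\widehat G$ and $\rev(\widehat G)$ but not $\widehat Q$. Theorem~\ref{thm:lam} now gives $\pvp(F)=\alpha$.
\end{proof}

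\section{Proof of Lemma~\ref{key:rich}}\label{sec:rich}

We build a rich palette one color at a time. This follows the layer-by-layer selection in~\cite[Section~4]{LMZ}, and the Ramsey argument is adapted from the selection lemma of~\cite{Lam}.

Suppose that $\pch(F)>d>\alpha$. Call a finite palette $P$ \emph{persistent} if there are $F$-free $d$-dense reduced $3$-graphs with arbitrarily many indices in which each color $c$ has representatives $c_{ij}\in\Pc^{ij}$, such that $\{a_{ij},b_{ik},c_{jk}\}$ is an edge for every admissible $(a,b,c)$ and all $i<j<k$. By Theorem~\ref{thm:reiher}, the palette with one color and no admissible triple is persistent. The $3$-graph $F$ admits no persistent palette: otherwise we could map $V(F)$ increasingly to the indices and send each pair to the representative of its color.

\begin{claim}\label{cl:extend}
Let $P$ be persistent, and let $\xi_1,\dots,\xi_m$ be demands of $P$. Then $P$ extends to a persistent palette in which some color meets more than $\alpha m$ of these demands.
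\end{claim}

\begin{proof}
Fix a reduced $3$-graph with a large index set $I$ that witnesses persistence. List the three pairs of any triple of indices in lexicographic order, and let $r(\ell)$ be the position of $*$ in $\xi_\ell$. Suppose that $ij$ is the $r(\ell)$-th pair of the triple $\{i,j,k\}$. We say that $z\in\Pc^{ij}$ \emph{meets $\xi_\ell$ at $k$} if it forms an edge with the representatives of the two entries of $\xi_\ell$ on the corresponding other pairs. At least a $d$-fraction of $\Pc^{ij}$ does so.

Call a pair $ij\subseteq J$ \emph{good for} $J\subseteq I$ if there are $z\in\Pc^{ij}$ and $S\subseteq[m]$ with $|S|>\alpha m$ such that $z$ meets $\xi_\ell$ at $k$ for all $\ell\in S$ and all $k\in J$ for which this is defined. We first show that, given $t\ge2$, every sufficiently large $I$ has a $t$-subset $J$ all of whose pairs are good for $J$.

If not, label each $t$-subset with the positions of a pair that is not good for it. Put $w=\lceil 2^mt/(d-\alpha)\rceil$. By Ramsey's theorem, there is a set of $3w+2$ indices whose $t$-subsets all have the same label. Write it in increasing order as $W_3,i,W_2,j,W_1$, where $|W_1|=|W_2|=|W_3|=w$.

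Choose $z\in\Pc^{ij}$ and $k_r\in W_r$, for $r\in[3]$, independently and uniformly. Let $S$ be the set of those $\ell$ for which $z$ meets $\xi_\ell$ at $k_{r(\ell)}$. Then $\mathbb E|S|\ge dm$, so $|S|>\alpha m$ with probability at least $d-\alpha$. Hence we can fix $z$ and a set $S_0$ with $|S_0|>\alpha m$ such that $S=S_0$ for at least a $(d-\alpha)2^{-m}$-fraction of the triples $(k_1,k_2,k_3)$. Each $W_r$ then contains at least $t$ indices at which $z$ meets all $\xi_\ell$ with $\ell\in S_0$ and $r(\ell)=r$. From these indices we can form a $t$-set in which $i$ and $j$ occupy the labeled positions and $ij$ is good. This is a contradiction.

Now apply Ramsey's theorem to the pairs of $J$, so that they all use the same set $S$. Some $S$ occurs in this way for arbitrarily large index sets. Add to $P$ a new color, represented by the chosen vertices $z$, and let it meet the demands $\xi_\ell$ with $\ell\in S$. The resulting palette is persistent.
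\end{proof}

Apply Claim~\ref{cl:extend} countably many times, treating every list of demands that ever arises at some later step. The union of the resulting chain of palettes is $\alpha$-rich. If $F$ admitted the union, it would admit a member of the chain. Hence $F$ fails to admit some $\alpha$-rich palette, which proves Lemma~\ref{key:rich}.\qed

\section{Universal products and circular digraphs}\label{sec:tools}

\subsection{The universal product}\label{sec:universal}

Fix an arity $r$, a number $\alpha\in(0,1)$ and an integer $n\ge3$. Let $\Omega_0=\{o\}$. Obtain $\Omega_{j+1}$ from $\Omega_j$ by adding a new symbol $c_\Xi$ for each list $\Xi$ of at most $n+j$ demands over $\Omega_j$ that does not yet have a symbol. Put $\Omega=\bigcup_j\Omega_j$.

A \emph{strategy} $\sigma$ selects, from each list $\Xi$, more than an $\alpha$-fraction of its members. Substituting $c_\Xi$ into the selected demands gives the admissible tuples of a structure $P_\sigma$ on $\Omega$. Each $P_\sigma$ is $\alpha$-rich. Conversely, each $\alpha$-rich $P$ receives a homomorphism from some $P_\sigma$. To see this, map $o$ arbitrarily, recursively send $c_\Xi$ to a color of $P$ meeting more than an $\alpha$-fraction of the image of $\Xi$, and let $\sigma$ record the demands that it meets.

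The structures $P_\sigma$ induce only finitely many different structures on $\Omega_N$. Let $G_N$ be their product. Then $G_N$ is finite and satisfies (C1) for every $N$. A color of $G_N$ has \emph{level at most $j$} if all its coordinates lie in $\Omega_j$. A single demand $\xi$ over $\Omega_j$ is met by $c_\xi\in\Omega_{j+1}$, whatever the strategy. Hence, for $j<N$, each demand of $G_N$ at level at most $j$ is met at level at most $j+1$.

We use \emph{compactness} in the following sense. Suppose that we are given a sequence of strategies, and a sequence of maps from growing subsets that exhaust a countable set into a fixed finite set. Then, along some subsequence, each selection and each value is eventually constant.

\subsection{Circular digraphs}

Let $n$ be even and $1\le s<n/2$. Let $\Gamma=\Gamma_{n,s}$ be the digraph on $\Z_n=\{0,\dots,n-1\}$ with $x\to y$ if $y-x\in[s]$ modulo $n$. Call a digraph \emph{out-rich} if, for each list of $m\ge1$ vertices, some vertex is an out-neighbor of more than $sm/n$ of them.

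\begin{lemma}\label{lem:circle}
Let $D$ be an out-rich digraph.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $D\not\preceq\Gamma$.
\item Let $\beta$ be the indicator function of $\{0,\dots,k-1\}\subseteq\Z_n$, where $s\le k\le n-s$. There are no maps $\theta_0,\theta_1,\ldots:V(D)\to\Z_n$ such that $\beta\circ\theta_\tau$ is independent of $\tau$, and $\theta_\tau(a)\to\theta_{\tau+1}(a')$ for all $\tau$ and all arcs $a\to a'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $h:D\to\Gamma$ is a homomorphism. For $u$ in its image, let $f(u)$ be the last of $u+1,\dots,u+s$ that lies in the image; there is at least one. Let $u_0,\dots,u_m=u_0$ be a periodic orbit of $f$. The cyclic intervals $(u_j,u_{j+1}]$, for $0\le j<m$, cover each residue the same number $w$ of times, and $w\le sm/n$. Choose $a_j$ with $h(a_j)=u_j$. Each out-neighbor of $a_j$ is mapped into $(u_j,u_{j+1}]$. So no vertex is an out-neighbor of more than $w$ of the $a_j$, a contradiction.

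(ii) An arc $x\to y$ of $\Gamma$ has $y<x$ exactly when $\beta(x)=0$ and $\beta(y)=1$. So for each arc $a\to a'$ there is $c\in\{0,1\}$, independent of $\tau$, with
\[
\theta_\tau(a)+1\le\theta_{\tau+1}(a')+cn\le\theta_\tau(a)+s .
\]
It follows that $a\mapsto\limsup_\tau\theta_\tau(a)$ is a homomorphism $D\to\Gamma$, contradicting (i).
\end{proof}

A sequence is \emph{$2$-periodic} if any two of its terms at distance two are equal. Let $p(x)\in\{0,\dots,n/2-1\}$ be the residue of $x\in\Z_n$ modulo $n/2$.

\begin{lemma}\label{lem:half}
Let $\beta$ be the indicator function of $\{0,\dots,n/2-1\}$. Along an arc of $\Gamma$, the value of $p$ strictly increases if $\beta$ is unchanged, and strictly decreases otherwise. Consequently, $\Gamma$ contains none of the following:
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
\item a walk of length $n$ along which $\beta$ is $2$-periodic;
\item walks $x\to y\to z$ and $x\to y'\to z$ with $\beta(x)=\beta(z)$ and $\beta(y)\ne\beta(y')$;
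\item all four arcs from $\{x,x'\}$ to $\{y,y'\}$, with $\beta(x)\ne\beta(x')$ and $\beta(y)\ne\beta(y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $s<n/2$. In (a), $p$ would be strictly monotone. In (b), we would have both $p(x)<p(z)$ and $p(x)>p(z)$. In (c), we may assume $\beta(x)=\beta(y)$, and then $p(x)<p(y)<p(x')<p(y')<p(x)$.
\end{proof}

\subsection{Two-colored digraphs}

Suppose that the vertices of a digraph are divided into two classes by a map $\chi$ to $\{0,1\}$. A \emph{fork} is a vertex with out-neighbors in both classes, and a \emph{merge} is a vertex with in-neighbors in both classes. A \emph{split diamond} consists of walks $a\to b\to c$ and $a\to b'\to c$ with $\chi(b)\ne\chi(b')$.

\begin{lemma}\label{lem:two}
Let $D$ be a digraph in which each vertex has an out-neighbor and no three out-neighborhoods are pairwise disjoint. For every $\chi:V(D)\to\{0,1\}$ and every $L\ge1$, both of the following hold.
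\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item There is a walk of length $L$ along which $\chi$ is $2$-periodic, or each class contains a fork and a merge.
\item There is a walk $v_0,\dots,v_L$ with $\chi(v_0)=\chi(v_2)=\chi(v_4)=\cdots$, or there is a split diamond.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that there is no $2$-periodic walk of length $L$. Write $V_0,V_1$ for the classes and $N(v)$ for the out-neighborhood of $v$. Walks inside a class have bounded length, so each nonempty subset $U$ of a class has a \emph{sink}, that is, a vertex $u\in U$ with $N(u)\cap U=\varnothing$. In particular, both classes are nonempty, and there are $s_0\in V_0$ and $s_1\in V_1$ with $N(s_0)\subseteq V_1$ and $N(s_1)\subseteq V_0$. Let $\rho(v)$ be the largest length of a walk that starts at $v$ and alternates between the classes. This is finite.

Put $W=\{v\in V_0:N(v)\subseteq V_1\}$. We first show that
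\begin{equation}\label{eq:W}
\text{no out-neighborhood is contained in }W.
\end{equation}
Suppose that $N(u)\subseteq W$. Choose $w\in W$ with $\rho(w)$ minimal, and a sink $y$ of $N(w)$. An out-neighbor of $y$ in $W$ would have a smaller value of $\rho$ than $w$. So $N(u),N(w),N(y)$ are pairwise disjoint, a contradiction.

(i) By symmetry it suffices to consider $V_0$. Suppose that it contains no merge, and choose $w\in V_0$ with $\rho(w)$ minimal. Then $N(w)\cap N(s_1)=\varnothing$. If $N(w)\subseteq V_0$, then $N(s_0)$ is disjoint from both of these sets. Otherwise, let $y$ be a sink of $N(w)\cap V_1$. By minimality $N(y)\subseteq V_1$, so $N(y)$ is disjoint from both sets. Either case is a contradiction.

Thus $V_0$ contains a merge, and hence an arc, so $V_0\setminus W\ne\varnothing$. Let $u$ be a sink of $V_0\setminus W$. It has an out-neighbor in $V_0$. If $u$ were not a fork, then $N(u)\subseteq W$, contrary to \eqref{eq:W}.

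(ii) Suppose that both alternatives fail. Then some $v\in V_0$ has no walk of length two to $V_0$. So $N(y)\subseteq V_1$ for each $y\in N(v)$. These sets are all disjoint from $N(s_1)$, so any two of them intersect. As there is no split diamond, $N(v)$ lies in one class. If $N(v)\subseteq V_0$, then $N(v)\subseteq W$, contrary to \eqref{eq:W}. If $N(v)\subseteq V_1$ and $y$ is a sink of $N(v)$, then $N(v),N(y),N(s_1)$ are pairwise disjoint, again a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{key:ch}}\label{sec:ch}

Write $\alpha=s/n$, where $6\mid n$ and $s+2\le n/2$. If $\alpha<1/3$, we also arrange that $s+2\le n/3$. In a palette, we write $x\to y$ and speak of an \emph{arc} when $(x,x,y)$ is admissible. Homomorphisms preserve arcs, and the arcs of an $\alpha$-rich palette form an out-rich digraph.

\subsection{The palette construction}

We first define sets $S_1(y),S_2(x),S_3(x,y)\subseteq\Z_n$.

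If $\alpha<1/3$, divide $\Z_n$ into three consecutive intervals $I_1,I_2,I_3$ of equal size, starting at $0$, and put
\[
S_1(y)=\begin{cases}I_2,&y\in I_3,\\ I_1,&y\notin I_3,\end{cases}\qquad
S_2(x)=\begin{cases}I_2,&x\in I_1,\\ I_3,&x\notin I_1,\end{cases}\qquad
S_3(x,y)=\begin{cases}\Z_n,&x\in I_1\text{ or }y\in I_3,\\ I_2\cup I_3,&x,y\in I_2,\\ I_1,&\text{otherwise.}\end{cases}
\]
If $\alpha\ge1/3$, let $I_1=\{0,\dots,n/2-1\}$ and $I_2=\Z_n\setminus I_1$. Let $S_1(x)=S_2(x)$ be the half containing $x$, and put
\[
S_3(x,y)=\begin{cases}\Z_n,&x\text{ and }y\text{ lie in the same half},\\ I_1,&x\in I_1,\ y\in I_2\text{ and }p(y)<p(x),\\ I_2,&\text{otherwise.}\end{cases}
\]
In both cases, let $\beta$ be the indicator function of $I_1$. The palette $Q$ has color set $\Z_n$, and $(x,y,z)$ is admissible if all of the following hold:
\begin{enumerate}[label=(Q\arabic*),itemsep=0pt]
\item $z\in S_3(x,y)$;
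\item if $x=y$, then $x\to z$ in $\Gamma$;
\item if $x=z$, then $y\in S_2(x)$;
\item if $y=z$, then $x\in S_1(y)$.
\end{enumerate}

We check that $\delta(Q)\ge\alpha$. All the sets above have at least $s+2$ elements. Moreover, $S_3(x,y)=\Z_n$ whenever $y\in S_2(x)$ or $x\in S_1(y)$. So the demands $(*,y,z)$ and $(x,*,z)$ are met by all colors of $S_1(y)\setminus\{y,z\}$ and $S_2(x)\setminus\{x,z\}$, respectively. For $x\ne y$, the demand $(x,y,*)$ is met by all colors of $S_3(x,y)\setminus\{x,y\}$. Finally, $(x,x,*)$ is met by $x+1,\dots,x+s$, since these lie in $S_3(x,x)$.

\subsection{Rows of a homomorphism}

Let $G_N$ be as in Section~\ref{sec:universal}, with $r=3$. It remains to show that $G_N\not\preceq Q$ for large $N$. By Lemma~\ref{lem:circle}(ii) and compactness, we can fix $L>n$ with the following property.
\begin{itemize}
\item[$(\ast)$] For no strategy $\sigma$ are there maps $\theta_0,\dots,\theta_L:\Omega_L\to\Z_n$ such that $\beta\circ\theta_\tau$ is independent of $\tau$, and $\theta_\tau(a)\to\theta_{\tau+1}(a')$ in $\Gamma$ for all $\tau<L$ and all arcs $a\to a'$ of $P_\sigma$ inside $\Omega_L$.
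\end{itemize}
Let $N$ be large in terms of $n$ and $L$, and suppose that $\theta:G_N\to Q$ is a homomorphism. For a color $x$ of $G_N$, we abbreviate $\beta(\theta(x))$ to $\beta(x)$. By (Q2), $\theta$ sends arcs to arcs of $\Gamma$.

Define operations on $\Omega$ by $f_1(y)=c_{(*,y,y)}$, $f_2(x)=c_{(x,*,x)}$ and $f_3(x,y)=c_{(x,y,*)}$, and apply them coordinatewise to colors of level less than $N$. By (Q4), (Q3) and (Q1),
\begin{equation}\label{eq:gates}
\theta(f_1(y))\in S_1(\theta(y)),\qquad \theta(f_2(x))\in S_2(\theta(x)),\qquad \theta(f_3(x,y))\in S_3(\theta(x),\theta(y)).
\end{equation}
Iterating $x\mapsto f_3(x,x)$ from $o$ gives a walk of length $L$ inside $\Omega_L$ in every factor.

When one factor is singled out, we write the colors of $G_N$ as $(a,\bb)$, where $\bb$ lists the other coordinates. The \emph{row} of $a\in\Omega_{N-1}$ is the function $\bb\mapsto\beta(a,\bb)$, on all $\bb$ of level less than $N$.

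\begin{claim}\label{cl:rows}
Each factor has fewer than $n$ different rows, and at most two if $\alpha\ge1/3$.
\end{claim}

\begin{proof}
Take $a_1,\dots,a_m\in\Omega_{N-1}$, where $m=3$ if $\alpha\ge1/3$ and $m=n$ otherwise. As $\alpha m\ge1$, some $c\in\Omega_N$ meets two of the demands $(a_j,*,a_j)$, say for $j=1,2$. By (Q3), for each $\bb$ the color $\theta(c,f_2(\bb))$ lies in both $S_2(\theta(a_1,\bb))$ and $S_2(\theta(a_2,\bb))$. The sets $S_2(x)$ and $S_2(x')$ are disjoint when $\beta(x)\ne\beta(x')$. So $a_1$ and $a_2$ have the same row.
\end{proof}

\subsection{The case $\alpha<1/3$}

Put $g(x,y)=f_3\bigl(f_2(x),f_1(f_2(y))\bigr)$. By \eqref{eq:gates}, the image of $f_2(x)$ under $\theta$ lies in $I_2$ if $\beta(x)=1$, and in $I_3$ otherwise. The image of $f_1(f_2(y))$ lies in $I_2$ if $\beta(y)=0$, and in $I_1$ otherwise. Hence $\beta(g(x,y))=0$ exactly when $\beta(x)=1$ and $\beta(y)=0$. Also, $\beta(f_2(x))=0$ for all $x$.

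Implication and the constant $0$ generate all Boolean functions. So for each $\phi:\{0,1\}^n\to\{0,1\}$ there is a composition $t_\phi$ of our operations with
\[
\beta(t_\phi(x_1,\dots,x_n))=\phi(\beta(x_1),\dots,\beta(x_n))
\]
for all $x_1,\dots,x_n$ of level at most $L$. We take $N$ so large that all the colors involved have level less than $N$.

Single out a factor, and consider the matrix $\beta(a,\bb)$ on colors of level at most $L$. We claim that it cannot have both a nonconstant row and a nonconstant column. Otherwise there are $a,a',\bb,\bb'$ and $u,v\in\{0,1\}$ with
\[
\beta(a,\bb)=u,\qquad\beta(a',\bb)=\beta(a,\bb')=1-u,\qquad\beta(a',\bb')=v .
\]
For $j\in[n]$, let $\vec a^{\,j}$ be the $n$-tuple with $a$ in position $j$ and $a'$ elsewhere, and define $\vec\bb^{\,j}$ likewise. Pair the entries of $\vec a^{\,j}$ with those of $\vec\bb^{\,l}$. The sum of the $n$ resulting values of $\beta$ is $u+(n-1)v$ if $j=l$, and $2(1-u)+(n-2)v$ otherwise. These two sums differ by $3u+v-2\ne0$. So, for a suitable $\phi$,
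\[
\beta\bigl(t_\phi(\vec a^{\,j}),\,t_\phi(\vec\bb^{\,l})\bigr)=1\quad\Longleftrightarrow\quad j=l .
\]
This exhibits $n$ different rows, contrary to Claim~\ref{cl:rows}.

If $\beta$ is constant on the colors of level at most $L$, choose any factor. Otherwise, changing one coordinate at a time, we find a factor whose matrix has a nonconstant column. In both cases, $\beta(a,\bb)$ is independent of $\bb$ at level at most $L$. Take a walk $\bb_0,\dots,\bb_L$ of level at most $L$ in the other factors. The maps $\theta_\tau=\theta(\cdot,\bb_\tau)$ contradict $(\ast)$.

\subsection{The case $1/3\le\alpha<1/2$}

By Claim~\ref{cl:rows}, for each factor $i$ there is a map $\chi_i:\Omega_{N-1}\to\{0,1\}$ such that colors in the same class have the same row. Changing one coordinate at a time, we see that on colors $x=(x_i)$ of level less than $N$, the value $\beta(x)$ depends only on the bits $\chi_i(x_i)$.

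Since $\alpha\ge1/3$, the arcs of each $P_\sigma$ satisfy the hypothesis of Lemma~\ref{lem:two}. By compactness, we may take $N\ge L+2$ so large that both conclusions of that lemma hold inside $\Omega_{N-2}$, for every strategy and every two-coloring.

Call factor $i$ \emph{periodic} if $\Omega_{N-2}$ contains a walk of length $L$ along which $\chi_i$ is $2$-periodic, and fix such a walk. Call the other factors \emph{mixed}, and let $J$ be the set of them. In a mixed factor, each class contains a fork and a merge. In particular, there is an arc from each class to each class.

A color is \emph{at time $\tau$} if each periodic coordinate is the vertex numbered $\tau$ of its fixed walk, the numbering starting from $0$. There are functions $\Phi_0,\Phi_1:\{0,1\}^J\to\{0,1\}$ such that
\[
\beta(x)=\Phi_{\tau\bmod2}\bigl((\chi_i(x_i))_{i\in J}\bigr)
\]
for all $x$ at time $\tau$ and of level less than $N$.

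\begin{claim}\label{cl:nonconstant}
Neither $\Phi_0$ nor $\Phi_1$ is constant.
\end{claim}

\begin{proof}
Suppose that $\Phi_\epsilon$ is constant. Let $i$ be a coordinate on which $\Phi_{1-\epsilon}$ depends, so that flipping the $i$-th bit of some $v\in\{0,1\}^J$ changes its value.

Suppose that factor $i$ has a split diamond inside $\Omega_{N-2}$. In each other mixed factor $l$, take a walk of length two inside $\Omega_{N-1}$ whose middle vertex is a merge of class $v_l$. Combine these with the diamond, at times $\epsilon,\epsilon+1,\epsilon+2$. The image under $\theta$ is a configuration excluded by Lemma~\ref{lem:half}(b).

So, by Lemma~\ref{lem:two}(ii), each such factor $i$ has a walk of length $L-1$ on which $\chi_i$ is constant at the times of parity $1-\epsilon$. (Drop the first or the last vertex of the walk given by the lemma.) Take these walks, the fixed walks in the periodic factors, and any walks inside $\Omega_L$ in the remaining factors. We obtain a walk of length $L-1\ge n$ along which $\beta$ is $2$-periodic, contrary to Lemma~\ref{lem:half}(a).
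\end{proof}

\begin{claim}\label{cl:dictator}
There is $i\in J$ such that $\Phi_0$ and $\Phi_1$ both depend only on the $i$-th bit.
\end{claim}

\begin{proof}
Otherwise, by Claim~\ref{cl:nonconstant}, there are distinct $i,j\in J$ and $u,v\in\{0,1\}^J$ such that flipping the $j$-th bit of $u$ changes $\Phi_0$, and flipping the $i$-th bit of $v$ changes $\Phi_1$. In factor $i$, take a fork of class $u_i$ with an out-neighbor in each class. In factor $j$, take a merge of class $v_j$ with an in-neighbor in each class. In each other mixed factor $l$, take an arc from class $u_l$ to class $v_l$.

These choices give colors $x,x'$ at time $0$ that differ only in coordinate $j$, and colors $y,y'$ at time $1$ that differ only in coordinate $i$. All four arcs from $\{x,x'\}$ to $\{y,y'\}$ are present, while $\beta(x)\ne\beta(x')$ and $\beta(y)\ne\beta(y')$. This contradicts Lemma~\ref{lem:half}(c).
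\end{proof}

Single out this factor $i$. Take a walk $\bb_0,\dots,\bb_L$ of level at most $N-2$ in the other factors, using the fixed walks in the periodic ones. If $\Phi_0=\Phi_1$, then the maps $\theta(\cdot,\bb_\tau)$ contradict $(\ast)$. So, after swapping the classes of $\chi_i$ if necessary,
\[
\beta(a,\bb_\tau)\equiv\chi_i(a)+\tau\pmod2\qquad(a\in\Omega_{N-1}).
\]
This is the behavior of the example in the introduction, and $S_3$ was designed to exclude it.

Put $p_\tau(a)=p(\theta(a,\bb_\tau))$. For $a,a'\in\Omega_{N-2}$ in the same class and $0\le\tau<L$, define
\[
R_{a,a'}(\tau)=\beta\bigl(f_3(a,a'),f_3(\bb_\tau,\bb_{\tau+1})\bigr).
\]
Each function $R_{a,a'}$ is the restriction of a row to the same columns, so there are at most two such functions. By \eqref{eq:gates},
\[
R_{a,a'}(\tau)=1\quad\Longleftrightarrow\quad\chi_i(a)+\tau\text{ is odd and }p_{\tau+1}(a')<p_\tau(a).
\]
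Take an arc $a\to a'$ inside class $1$ and an arc $c\to c'$ inside class $0$, both within $\Omega_{N-2}$. By Lemma~\ref{lem:half},
\begin{equation}\label{eq:drop}
p_{\tau+1}(a')<p_\tau(a)\quad\text{and}\quad p_{\tau+1}(c')<p_\tau(c)\qquad\text{for all }\tau<L.
\end{equation}
Thus $R_{a,a'}$ is the indicator of the even times, and $R_{c,c'}$ is the indicator of the odd times. The function $R_{a',a}$ vanishes at odd times, so it must equal $R_{a,a'}$. That is, $p_{\tau+1}(a)<p_\tau(a')$ for all even $\tau<L$. Together with \eqref{eq:drop}, this gives
\[
p_0(a')>p_2(a')>\dots>p_n(a').
\]
But $p$ takes only $n/2$ values. This contradiction completes the proof of Lemma~\ref{key:ch}.\qed

\section{Proof of Lemma~\ref{key:vp}}\label{sec:vp}

Write $\alpha=(s/n)^+=n/(2n-s)$, where $n$ is even and $1\le s<n/2$. The target is the digraph $\Gamma^+$ from the proof of Lemma~\ref{lem:join}. It consists of $\Gamma$ and an independent set $Y$ of size $n-s$, joined to $\Gamma$ by all arcs in both directions. We have $\delta(\Gamma^+)=\alpha$.

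We write $a\leftrightarrow a'$, and call $a'$ a \emph{partner} of $a$, if both arcs between them are present. Of any two partners in $\Gamma^+$, exactly one lies in $Y$. Call a digraph \emph{linked} if any two of its demands are met by a common vertex. In a linked digraph every vertex has a partner. As $\alpha>1/2$, every $\alpha$-rich digraph is linked.

\subsection{Products with a linked digraph}

\begin{lemma}\label{lem:polygon}
If $X$ is out-rich and $B$ is linked, then $X\times B\not\preceq\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $h$ is a homomorphism. For $a\in V(X)$, let $E_a\subseteq\Z$ be the set of integers whose residues have the form $h(a,b)$. Let $a\to a'$ be an arc. Since $B$ is linked, any two residues of $E_a$ have a common out-neighbor among those of $E_{a'}$, and any two residues of $E_{a'}$ have a common in-neighbor among those of $E_a$. As $s<n/2$, it follows that $E_a$ and $E_a+n/2$ are disjoint for every $a$. It also follows that:
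\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item if $l,u\in E_a$ and $0\le u-l<n/2$, then some $g\in E_{a'}$ satisfies $u<g\le l+s$;
\item if $l,u\in E_{a'}$ and $0\le u-l<n/2$, then some $x\in E_a$ satisfies $u-s\le x<l$.
\end{enumerate}

A \emph{block} of $E_a$ is a maximal run of its elements with no element of $E_a+n/2$ between them. List the blocks in increasing order as $K_i$, $i\in\Z$. They alternate with their translates by $n/2$. So there is an integer $j=j(a)\ge0$ such that, for every $i$, the translate between $K_i$ and $K_{i+1}$ is $K_{i-j}+n/2$. Consequently $K_{i+2j+1}=K_i+n$. Put $l_i=\min K_i$ and $u_i=\max K_i$. Then $0\le u_i-l_{i-j}<n/2$. Define
\[
H(a)=u_0+u_1+\dots+u_{2j}\bmod n ,
\]
which does not depend on where the numbering starts.

Consider again an arc $a\to a'$. By (1), there are $g_i\in E_{a'}$ with $u_i<g_i<l_{i-j}+n/2$, and we may take $g_{i+2j+1}=g_i+n$. So $g_i$ lies between $K_i$ and $K_{i-j}+n/2$. Therefore $g_{i-j}+n/2$ lies between $K_{i-j}+n/2$ and $K_{i+1}$. It separates $g_i$ from $g_{i+1}$, so the $g_i$ lie in different blocks of $E_{a'}$. Hence $j(a')\ge j(a)$.

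Let $X'$ be the subdigraph induced by the vertices at which $j$ is largest. It contains all out-neighbors of its vertices, so it is out-rich. If $a\to a'$ is an arc of $X'$, then each block of $E_{a'}$ contains exactly one $g_i$. Let $l_i'$ and $u_i'$ be the least and greatest elements of the block containing $g_i$. By (2), some $x\in E_a$ satisfies
\[
u_i'-s\le x<l'_{i-j}\le g_{i-j}<l_{i-j+1}.
\]
So $x\le u_{i-j}$, and thus $u_i<u_i'\le u_{i-j}+s$. Summing over $0\le i\le2j$ gives
\[
0<\sum_{i=0}^{2j}(u_i'-u_i)\le(2j+1)s-jn\le s .
\]
Hence $H$ is a homomorphism $X'\to\Gamma$, contrary to Lemma~\ref{lem:circle}(i).
\end{proof}

\begin{lemma}\label{lem:independent}
Let $A$ be an $\alpha$-rich digraph, let $B$ be linked, and let $h:A\times B\to\Gamma^+$ be a homomorphism. Then for each $b\in V(B)$, the set $O_b=\{a:h(a,b)\in Y\}$ is empty or equal to $V(A)$.
\end{lemma}

\begin{proof}
Call $b$ \emph{split} if $O_b$ is neither empty nor $V(A)$, and suppose that a split vertex exists. For each $b$, fix a partner $b^*$, and put
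\[
U_b=O_b\cap O_{b^*},\qquad W_b=V(A)\setminus(O_b\cup O_{b^*}).
\]
There is no arc between $O_b$ and $O_{b^*}$ in either direction. So all in- and out-neighbors of vertices of $U_b$ lie in $W_b$. Moreover, for partners $a\leftrightarrow a'$ in $A$,
\begin{equation}\label{eq:partner}
a\in O_b\iff a'\notin O_{b^*},\qquad\text{and hence}\qquad a\in U_b\iff a'\in W_b .
\end{equation}
If $b$ is split, then $U_b\ne\varnothing$. Indeed, $O_b$ and $O_{b^*}$ are both nonempty by \eqref{eq:partner}. A common out-neighbor of a vertex from each lies in $W_b$, and its partners lie in $U_b$.

For $y\in V(A)$, let $X_y$ be the subdigraph induced by the in-neighbors of $y$. By Lemma~\ref{lem:join}(i), it is $(s/n)$-rich, and therefore out-rich.

\smallskip\noindent\emph{Case 1: every vertex of $B$ is split.}
Let $y\in U_b$ and $y'\in U_c$. Some vertex $z$ meets three of the four demands $(y,*),(*,y),(y',*),(*,y')$. If $z$ is a partner of $y$ and a neighbor of $y'$, then $z\in W_c$, and so $y\in U_c$. In the opposite case, $y'\in U_b$. It follows that the sets $U_b$ form a chain under inclusion.

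This chain is finite. Given any $2n$ vertices of $A$, some vertex meets more than $4n\alpha>2n+1$ of their $4n$ demands, so it is a partner of two of them. By \eqref{eq:partner}, these two vertices lie in exactly the same sets $O_b$. Hence there are only finitely many different sets $O_b$.

So some $y$ lies in every $U_b$. Then $h$ maps $X_y\times B$ into $\Gamma$, contrary to Lemma~\ref{lem:polygon}.

\smallskip\noindent\emph{Case 2: some vertex of $B$ is not split.}
By \eqref{eq:partner}, there is then a vertex $c$ with $O_c=V(A)$. Let $b$ be split, and let $e$ be a common out-neighbor of $b$ and $c$. Each vertex of $A$ has an in-neighbor, so $O_e=\varnothing$.

Choose $y\in U_b$. The maps $\theta_0=h(\cdot,b)$ and $\theta_1=h(\cdot,b^*)$ send $X_y$ into $\Gamma$. Each arc $a\to a'$ of $X_y$ gives arcs $\theta_0(a)\to\theta_1(a')$ and $\theta_1(a)\to\theta_0(a')$. All values of $\theta_0$ on $X_y$ are in-neighbors of the vertex $h(y,e)$ of $\Gamma$. After a rotation, we may therefore assume that they lie in $\{0,\dots,s-1\}$.

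If $3s\le n$, take an infinite walk $a_0,a_1,\dots$ in $X_y$. Two steps of $\Gamma$ from $\{0,\dots,s-1\}$ cannot pass $n-1$. So $\theta_0(a_0)<\theta_0(a_2)<\cdots$, which is impossible.

If $3s>n$, then $X_y$ satisfies the hypothesis of Lemma~\ref{lem:two}. Let $\beta$ be as in Lemma~\ref{lem:half}, so that $\beta\circ\theta_0$ is constant on $X_y$. Apply Lemma~\ref{lem:two}(ii) with $\chi=\beta\circ\theta_1$ and $L=n$. If it gives a walk $v_0,\dots,v_n$, then $\theta_1(v_0),\theta_0(v_1),\theta_1(v_2),\dots$ contradicts Lemma~\ref{lem:half}(a). If it gives a split diamond, apply $\theta_0$ to its two ends and $\theta_1$ to its two middle vertices. The result contradicts Lemma~\ref{lem:half}(b).
\end{proof}

\subsection{Completing the proof}

Let $G_N$ be as in Section~\ref{sec:universal}, with $r=2$. We must show that $G_N\not\preceq\Gamma^+$ for some $N$. Suppose instead that there is a homomorphism $h_N:G_N\to\Gamma^+$ for each $N\ge2$.

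Since $\alpha>1/2$, every strategy selects both members of a list of two demands. So there is $o'\in\Omega_1$ that is a partner of $o$ in every factor. Exactly one of $(o,\dots,o)$ and $(o',\dots,o')$ is mapped into $Y$. Changing one coordinate at a time, we find a factor, coming from a strategy $\sigma_N$, and a vector $\bb$ of level at most $1$, such that $h_N$ maps exactly one of $(o,\bb)$ and $(o',\bb)$ into $Y$.

Let $B_0$ consist of one vertex $b_0$ and no arcs. Obtain $B_{j+1}$ from $B_j$ by adding, for each two demands of $B_j$, a new vertex meeting both. The union $B$ of these digraphs is linked. Building it level by level, we get a homomorphism from $B_{N-1}$ to the product of the other factors of $G_N$ that sends $b_0$ to $\bb$. Composing with $h_N$ gives a homomorphism
\[
P_{\sigma_N}[\Omega_N]\times B_{N-1}\to\Gamma^+,
\]
where $P_{\sigma_N}[\Omega_N]$ is the subdigraph induced on $\Omega_N$. It maps exactly one of $(o,b_0)$ and $(o',b_0)$ into $Y$. By compactness, there is a homomorphism $P_\sigma\times B\to\Gamma^+$ with the same property, for some strategy $\sigma$. This contradicts Lemma~\ref{lem:independent} and proves Lemma~\ref{key:vp}.\qed

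\section{Concluding remarks}\label{sec:end}

\subsection{A consequence for digraphs}

For a finite digraph $D$, the number $\delta(D)$ is its minimum semidegree divided by its order. The certificates of arity $2$ therefore give the following statement.

\begin{corollary}
For every rational $\alpha\in[1/2,1)$ there is a finite digraph $G$ such that the maximum of $\delta(D)$, over all finite digraphs $D$ with $G\not\preceq D$, equals $\alpha$.
\end{corollary}

For undirected graphs, the corresponding maximum always has the form $1-1/t$, by Tur\'an's theorem.

\subsection{Further directions}

Our method does not determine the jumps of $\pvp$ in $(0,1/2)$. In that range the factors of the product need not be linked, so Section~\ref{sec:vp} does not apply. Section~\ref{sec:ch} does not apply either, because a palette with large $\dvp$ need not contain any triple with a repeated color.

\begin{problem}
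Is some number in $(0,1/2)$ a jump for $\pvp$?
\end{problem}

The $3$-graphs in Theorems~\ref{thm:ch} and~\ref{thm:vp} come from compactness and Ramsey's theorem, and we give no bound on their order. It would be interesting to know how many vertices are needed to realize a given fraction.

\begin{thebibliography}{99}\small
\bibitem{ADLY} J. Ai, L. Ding, H. Liu and H. Yang, Tree suspensions and transfer functions for single degree Tur\'an spectra, arXiv:2607.06518.
\bibitem{BPRRS} S. Berger, S. Piga, C. Reiher, V. R\"odl and M. Schacht, Tur\'an density of cliques of order five in $3$-uniform hypergraphs with quasirandom links, arXiv:2206.07354.
\bibitem{EZS} M. El-Zahar and N. Sauer, The chromatic number of the product of two $4$-chromatic graphs is $4$, \emph{Combinatorica} 5 (1985), 121--126.
\bibitem{ES66} P. Erd\H os and M. Simonovits, A limit theorem in graph theory, \emph{Studia Sci. Math. Hungar.} 1 (1966), 51--57.
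\bibitem{ErSo} P. Erd\H os and V. T. S\'os, On Ramsey--Tur\'an type theorems for hypergraphs, \emph{Combinatorica} 2 (1982), 289--295.
\bibitem{ES46} P. Erd\H os and A. H. Stone, On the structure of linear graphs, \emph{Bull. Amer. Math. Soc.} 52 (1946), 1087--1091.
\bibitem{FR} P. Frankl and V. R\"odl, Hypergraphs do not jump, \emph{Combinatorica} 4 (1984), 149--159.
\bibitem{GPRS} J. Gao, O. Pikhurko, M. Rong and S. Sun, Rational codegree Tur\'an density of hypergraphs, arXiv:2601.00758.
\bibitem{Kelley} J. L. Kelley, Measures on Boolean algebras, \emph{Pacific J. Math.} 9 (1959), 1165--1177.
\bibitem{KPSS} D. King, S. Piga, M. Sales and B. Sch\"ulke, On possible uniform Tur\'an densities, preprint, 2025.
\bibitem{KKLT} D. Kr\'al', F. Ku\v cer\'ak, A. Lamaison and G. Tardos, Uniform Tur\'an density---palette classification, arXiv:2505.17325.
\bibitem{Lam} A. Lamaison, Palettes determine uniform Tur\'an density, arXiv:2408.09643.
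\bibitem{LLP} H. Li, X. Liu and O. Pikhurko, Intervals of uniform Tur\'an densities, arXiv:2608.04790.
\bibitem{LMZ} H. Lin, J. Ma and W. Zhou, Vanishing uniform Tur\'an densities: characterization and jumps, arXiv:2610.28574.
\bibitem{MZ} D. Mubayi and Y. Zhao, Co-degree density of hypergraphs, \emph{J. Combin. Theory Ser. A} 114 (2007), 1118--1132.
\bibitem{Reiher} C. Reiher, Extremal problems in uniformly dense hypergraphs, \emph{European J. Combin.} 88 (2020), 103117.
\bibitem{RRStetra} C. Reiher, V. R\"odl and M. Schacht, Embedding tetrahedra into quasirandom hypergraphs, \emph{J. Combin. Theory Ser. B} 121 (2016), 229--247.
\bibitem{RRSzero} C. Reiher, V. R\"odl and M. Schacht, Hypergraphs with vanishing Tur\'an density in uniformly dense hypergraphs, \emph{J. London Math. Soc.} 97 (2018), 77--97.
\bibitem{RRScherry} C. Reiher, V. R\"odl and M. Schacht, Some remarks on $\pi_\wedge$, in \emph{Connections in Discrete Mathematics}, Cambridge Univ. Press, 2018, 214--239.
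\bibitem{Schacht} M. Schacht, Restricted problems in extremal combinatorics, in \emph{Proceedings of the International Congress of Mathematicians 2022}, EMS Press, 2023.
\bibitem{Shitov} Y. Shitov, Counterexamples to Hedetniemi's conjecture, \emph{Ann. of Math.} 190 (2019), 663--667.
\bibitem{TZ} Q. Tang and W. Zhou, Rational values and non-principality for $\ell$-degree Tur\'an densities of hypergraphs, arXiv:2609.18927.
\bibitem{Tardif} C. Tardif, Multiplicative graphs and semi-lattice endomorphisms in the category of graphs, \emph{J. Combin. Theory Ser. B} 95 (2005), 338--345.
\bibitem{Wrochna} M. Wrochna, Square-free graphs are multiplicative, \emph{J. Combin. Theory Ser. B} 122 (2017), 479--507.
\end{thebibliography}

\end{document}
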